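\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\homdim}{homdim}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}
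\DeclareMathOperator{\Ad}{Ad}

\title[Complexity for subanalytic windows]{Complexity of Cut-and-Project Sets with Subanalytic Windows in Arbitrary Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the order of growth of the complexity function, up to a bounded shift of the radius, for every model set whose window is a subanalytic subset of a Lie group $H$. The physical group $G$ may be any locally compact second countable group, and nothing is assumed about the stabilizers of the faces. If $G$ is homogeneous and $H$ is simply connected nilpotent, of any step, we obtain $p(r)\asymp r^\alpha$ with an explicit exponent. This contains Kaiser's theorem on two-step groups and the Euclidean formula of Julien, Koivusalo and Walton. The result fails for windows whose boundary is merely smooth.
\end{abstract}
\maketitle

\section{Introduction}

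The complexity function of a discrete subset of a group counts its local configurations of a given radius. This article computes its order of growth for cut-and-project sets. We begin with the objects involved.

\begin{Definition}[Model set]
Let $G$ and $H$ be locally compact second countable (lcsc) groups. Let $\Gamma\subset G\times H$ be a lattice which projects injectively to $G$ and has dense image $\Gamma_H$ in $H$. We write its elements as $\gamma=(\gamma_G,\gamma_H)$. A \emph{window} is a relatively compact set $W\subset H$ with non-empty interior which is \emph{$\Gamma$-regular}, that is, $\partial W\cap\Gamma_H=\emptyset$. The associated \emph{model set} is
\[
\Lambda=\{\gamma_G\mid \gamma\in\Gamma,\ \gamma_H\in W\}.
\]
\end{Definition}

Replacing $W$ by the closure of its interior does not change $\Lambda$. We therefore always assume that $W$ is compact and is the closure of its interior.

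\begin{Definition}[Complexity function]
Fix a proper right-invariant metric which induces the topology of $G$, and let $B_r$ be the open ball of radius $r$ about the identity. The \emph{complexity function} of $\Lambda$ is
\[
p(r)=\big|\{B_r\cap\Lambda\lambda^{-1}\mid\lambda\in\Lambda\}\big|.
\]
\end{Definition}

\subsection{The Euclidean case}

Julien \cite{Julien} computed the growth of $p$ for a class of polytopal windows, by counting the regions into which $W$ is cut by translates of its boundary. Koivusalo and Walton corrected his argument and extended it to all convex polytopes. Walton then removed convexity.

\begin{Theorem}[{\cite[Theorem 6.1]{KW}, \cite[Theorem 2.6]{Walton}}]\label{Thm:KW}
Let $G=\RR^n$ and $H=\RR^d$, let $W$ be a polytope, and let $\Lambda$ be aperiodic. For a facet $F$ let $\Gamma_F\subset\Gamma$ be the stabilizer of its hyperplane, and put $\alpha_F=n-\rk\Gamma_F+\dim\spn\{\gamma_H\mid\gamma\in\Gamma_F\}$. Then $p(r)\asymp r^\alpha$, where $\alpha$ is the largest sum of the $\alpha_F$ over $d$ facets with linearly independent normals.
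\end{Theorem}

Related results exist in symbolic dynamics. Steineder and Winkler \cite{SW} found exact asymptotics for codings of toral translations by boxes. Adamczewski and Konieczny \cite{AK} proved a polynomial upper bound for bracket words, which are semialgebraic codings of nilrotations.

\subsection{Beyond the Euclidean case}

Model sets in non-abelian groups were introduced by Bj\"orklund, Hartnick and Pogorzelski \cite{BHP}. The following theorem of Kaiser is our starting point. His thesis \cite{KaiserThesis} also studies model sets in hyperbolic space.

\begin{Theorem}[{\cite[Theorem 5.1]{Kaiser}}]\label{Thm:Kaiser}
Let $G$ and $H$ be homogeneous Lie groups, with $H$ at most two-step nilpotent. Let $W$ be a convex polytope in exponential coordinates whose bounding hyperplanes avoid $\Gamma_H$ and have trivial stabilizers in $\Gamma$. Then $p(r)\asymp r^{\homdim(G)\dim(H)}$.
\end{Theorem}

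The proof uses hyperplane arrangements. Kaiser shows that from step three on, translates of hyperplanes need not be hyperplanes, so the method stops there. Non-trivial stabilizers cause a second difficulty. Different translates of a single face may cross each other, and one face can then contribute to the exponent several times. This does not happen in Theorem \ref{Thm:KW}.

\subsection{Results for Lie groups}\label{Sub:Results}

Let $H$ be a Lie group of dimension $d$, with Lie algebra $\fh$, and let $W$ be subanalytic. This includes all windows described by finitely many analytic inequalities. Fix a partition of $\partial W$ into finitely many connected analytic submanifolds which are subanalytic in $H$ (see \cite{DM}). The \emph{faces} of $W$ are the members of dimension $d-1$. For a polytope one may take the open facets.

Each face has a left and a right symmetry algebra, and the two play different roles.

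\begin{Definition}
For $X\in\fh$ let $x\mapsto Xx$ and $x\mapsto xX$ be the associated right-invariant and left-invariant vector fields. For a face $F$ we define the subalgebras
\begin{align*}
\fl_F&=\{X\in\fh\mid Xx\in T_xF\text{ for all }x\in F\},\\
\fr_F&=\{X\in\fh\mid xX\in T_xF\text{ for all }x\in F\}.
\end{align*}
Let $L_F$ be the connected Lie subgroup with Lie algebra $\fl_F$, and put $\Gamma_F=\Gamma\cap(G\times L_F)$. For an ordering $F_1,\dots,F_N$ of the faces we set
\[
d_0=0,\qquad d_j=\codim(\fr_{F_1}\cap\dots\cap\fr_{F_j}).
\]
\end{Definition}

Suppose first that $G$ is a homogeneous Lie group with Lie algebra $\fg$. Let $\fg_{>\nu}$ be the sum of the weight spaces of weight greater than $\nu$. For a subspace $\mathfrak u\subset\fg$ put
\[
w(\mathfrak u)=\int_0^\infty\dim(\mathfrak u\cap\fg_{>\nu})\,d\nu .
\]
If $\mathfrak u$ is invariant under the dilations, this is the sum of its weights. In particular $w(\fg)=\homdim(G)$.

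\begin{Theorem}[Homogeneous groups]\label{Thm:Hom}
Let $G$ be a homogeneous Lie group with a homogeneous norm, let $H$ be a connected, simply connected nilpotent Lie group, and let $W$ be a subanalytic window. For each face put
\[
\fg_F=\fg\cap\spn(\log\Gamma_F),\qquad \alpha_F=\homdim(G)-w(\fg_F),
\]
and order the faces so that $\alpha_{F_1}\geq\dots\geq\alpha_{F_N}$. Then
\[
p(r)\asymp r^\alpha,\qquad \alpha=\sum_{j=1}^N(d_j-d_{j-1})\,\alpha_{F_j}.
\]
We have $\alpha\leq\homdim(G)\dim(H)$. Equality holds if and only if the algebras $\fr_F$ of the faces with $\fg_F=0$ have trivial intersection. In particular it holds if all $\Gamma_F$ are trivial.
\end{Theorem}

For a facet of a polytope, $L_F$ preserves the bounding hyperplane. So the last sentence contains Theorem \ref{Thm:Kaiser} and extends it to every step. The formula also contains Theorem \ref{Thm:KW}, see Example \ref{Ex:Euclid}.

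We deduce Theorem \ref{Thm:Hom} from a result which needs no nilpotency. Write
\[
\Gamma(r)=\{\gamma_H\mid\gamma\in\Gamma,\ \gamma_G\in B_r\},\qquad \cS_r=\Gamma(r)\cap WW^{-1}.
\]
The finite set $\cS_r$ is the \emph{slab} of \cite{KW,Kaiser}. For each face fix a compact identity neighbourhood $C_F$ in the Lie group $L_F$. Let $n_F(r)$ be the least number of left translates $hC_F$, $h\in H$, which cover $\cS_r$. It measures the number of essentially different translates $sF$ with $s\in\cS_r$. Another choice of $C_F$ changes it by a bounded factor.

\begin{Theorem}[Main theorem]\label{Thm:Main}
Let $G$ be any lcsc group, $H$ any Lie group and $W$ a subanalytic window. For each $r$ order the faces so that $n_{F_1}(r)\geq\dots\geq n_{F_N}(r)$, and put
\[
P(r)=\prod_{j=1}^N n_{F_j}(r)^{\,d_j-d_{j-1}}.
\]
Then there is a constant $c\geq0$ such that
\[
P(r-c)\ll p(r)\ll P(r).
\]
\end{Theorem}

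The lattice need not be uniform here. If it is, we can say more. Let $K_W=\{h\in H\mid Wh=W\}$, which is a compact group, and let $\mu_G$ be a Haar measure on $G$.

\begin{Corollary}\label{Cor:Uniform}
In Theorem \ref{Thm:Main} suppose that $\Gamma$ is uniform.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If all $\Gamma_F$ are trivial and $m=\dim H-\dim K_W$, then for some $c$
\[
\mu_G(B_{r-c})^m\ll p(r)\ll\mu_G(B_{r+c})^m .
\]
\item Suppose that for every $c$ there is a compact $K\subset G$ with $B_{r+c}\subset KB_r$ for all $r\geq1$, as is the case for a geodesic metric. Then $p(r)\asymp P(r)$.
\end{enumerate}
\end{Corollary}

\subsection{Method of proof}

We keep the framework of \cite{Julien,KW,Kaiser}. Patches correspond to regions of the window, and the lower bound is obtained in a small part of the window which the chosen faces cross completely. The idea of counting crossing translates by means of Beck's theorem \cite{Beck} and induction on the dimension is due to Kaiser. Our proof has three steps.

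First, a covering argument shows that $n_F(r)$ can be measured in any small open subset of $H$ (Section \ref{Sec:Lattice}). We can therefore select translates of a face which are spread out by construction. This takes the place of the ergodic theorem in \cite{Kaiser}, and it is the reason why $G$ can be arbitrary.

Second, in suitable coordinates all translates of $F_1,\dots,F_j$ depend only on the first $d_j$ variables. The upper bound follows from an estimate for such triangular arrangements (Theorem \ref{Thm:Cylinders}). It refines the $O(n^d)$ bound of Basu \cite{Basu} on the number of regions of an o-minimal arrangement.

Third, we prove a Beck-type theorem for analytic hypersurfaces, in which the families may have very different sizes (Theorem \ref{Thm:Beck}). Its only input from incidence geometry is the planar bound of Pach and Sharir \cite{PS}.

\subsection{General internal groups and limits of the result}

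Appendix \ref{App:lcsc} extends the main theorem to arbitrary lcsc groups $H$, for windows which come from subanalytic sets in a Lie subquotient. Appendix \ref{App:Smooth} shows that a tameness assumption on $W$ is needed: a planar window with $C^\infty$ boundary can have superpolynomial complexity. We do not determine the implied constants, and we do not decide whether $p(r)/r^\alpha$ converges in Theorem \ref{Thm:Hom}.

\subsection{Notation}

We write $f\ll g$ if $f(r)\leq Cg(r)$ for some $C$ and all large $r$, and $f\asymp g$ if $f\ll g\ll f$. The number of connected components of a space $Y$ is $b_0(Y)$. Right-invariance of the metric gives $B_r^{-1}=B_r$ and $B_rB_{r'}\subset B_{r+r'}$. Hence
\begin{equation}\label{Eq:Filtration}
\begin{gathered}
e\in\Gamma(r)=\Gamma(r)^{-1},\qquad \Gamma(r)\Gamma(r')\subset\Gamma(r+r'),\\
\Gamma(r)\text{ is locally finite},\qquad \textstyle\bigcup_r\Gamma(r)\text{ is dense}.
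\end{gathered}
\end{equation}
Outside the appendices $H$ is a Lie group and $W$ is subanalytic.

\section{Measuring complexity in the window}\label{Sec:Window}

\subsection{Patterns}

The \emph{$r$-pattern} of a point $x\in H$ is the set $\{s\in\Gamma(r)\mid x\in sW\}$. The next lemma restates the correspondence between patches and acceptance domains from \cite{Julien,KW,Kaiser}.

\begin{Lemma}\label{Lem:Pattern}
The number of $r$-patterns of points of $W\cap\Gamma_H$ is $p(r)$. These patterns are subsets of $\cS_r$. The $r$-pattern is constant near every point of $\Gamma_H$.
\end{Lemma}

\begin{proof}
If $(\lambda,x)\in\Gamma$ and $x\in W$, then
\[
B_r\cap\Lambda\lambda^{-1}=\{\gamma_G\mid\gamma\in\Gamma,\ \gamma_G\in B_r,\ x\in\gamma_H^{-1}W\}.
\]
As $\gamma_G$ determines $\gamma$, this set and the $r$-pattern of $x$ determine each other. If $x\in W\cap sW$, then $s\in WW^{-1}$. Finally, only finitely many sets $sW$ with $s\in\Gamma(r)$ meet a given compact set, and their boundaries avoid $\Gamma_H$.
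\end{proof}

\subsection{Tame sets}

By \emph{definable} we mean definable in the o-minimal structure $\RR_{\mathrm{an}}$. Subanalytic sets and analytic maps become definable when restricted to compact cubes in analytic charts. A \emph{definable family} consists of the fibres of one definable set. We use the following standard facts, see \cite{DM}.

\begin{enumerate}[label=(T\arabic*)]
\item Boolean operations, projections and closures turn definable families into definable families. So does passing to the set of points near which a set is a $C^1$-submanifold of a given dimension.
\item The members of a definable family have a bounded number of connected components, and these components lie in a definable family.
\item Let $Y\neq\emptyset$ be definable. Then $\dim(\overline Y\setminus Y)<\dim Y$. If $\dim Y\leq k$, then the points near which $Y$ is not a $k$-dimensional $C^1$-submanifold form a subset of $Y$ of dimension less than $k$. If $Y$ lies in a definable $k$-manifold, it has empty interior there exactly when $\dim Y<k$.
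\item A closed definable subset of codimension at least two does not disconnect a connected $C^1$-manifold.
\end{enumerate}

\subsection{Faces and their symmetries}

A point $x$ of a face $F$ is \emph{regular} if there is an analytic function $f$ without critical points on an open neighbourhood $O$ of $x$ such that $W\cap O=\{f\leq0\}$ and $F\cap O=\{f=0\}$. We call $f$ a \emph{defining function} at $x$.

\begin{Lemma}\label{Lem:Regular}
The regular points are dense in each face, and the union of the faces is dense in $\partial W$.
\end{Lemma}

\begin{proof}
Since $W$ is the closure of its interior, every neighbourhood of a boundary point contains interior and exterior points of $W$. So $\partial W$ disconnects every open coordinate cube which it meets. By (T4) such a cube meets a face.

For a face $F$, the set $F\cap\overline{\partial W\setminus F}$ has dimension at most $d-2$ by (T3). Around any other point of $F$ there is a coordinate cube in which $\partial W$ equals $F$ and is a coordinate hyperplane. One half of this cube is interior to $W$ and the other is exterior. So the point is regular.
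\end{proof}

Faces are connected and analytic. The conditions which define $\fl_F$ and $\fr_F$ may therefore be tested on any non-empty open subset of $F$.

\begin{Lemma}\label{Lem:LocalStab}
Let $E$ be a neighbourhood in $F$ of a regular point $x_0$. Every $h$ sufficiently close to $e$ with $hE\subset F$ belongs to $C_F$.
\end{Lemma}

\begin{proof}
Suppose that $h_k\to e$ with $h_kE\subset F$ and $h_k\notin C_F$. Write $\fh=\mathfrak u\oplus\fl_F$. For large $k$ we have $h_k=\exp(Y_k)\exp(Z_k)$, where $Y_k\in\mathfrak u\setminus\{0\}$ and $Z_k\in\fl_F$ tend to zero.

Let $f\colon O\to\RR$ be a defining function at $x_0$. Let $E'$ be a compact neighbourhood of $x_0$ in $F$ inside the relative interior of $E\cap O$. The fields $x\mapsto Z_kx$ are tangent to $F$, so $\exp(-Z_k)E'\subset E$ for large $k$. Hence $\exp(Y_k)E'\subset F\cap O$ for large $k$, and
\[
f(\exp(Y_k)x)-f(x)=0\qquad(x\in E').
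\]
Divide by $\|Y_k\|$ and pass to a subsequence along which $Y_k/\|Y_k\|\to Y$. We get $df_x(Yx)=0$ on $E'$. So the unit vector $Y\in\mathfrak u$ lies in $\fl_F$, a contradiction.
\end{proof}

\begin{Lemma}\label{Lem:Periods}
The Lie algebra of $K_W$ is $\bigcap_F\fr_F$. Thus $d_N=\dim H-\dim K_W$.
\end{Lemma}

\begin{proof}
If $W\exp(tX)=W$ for all $t$, then $xX\in T_xF$ at all regular points of all faces. Conversely, let $X\in\bigcap_F\fr_F$. For each member $Y$ of our partition of $\partial W$, the map $(x,t)\mapsto x\exp(tX)$ on $Y\times\RR$ has rank less than $d$. So $\partial W\exp(\RR X)$ is a null set. For $x\in W$ outside this set, the curve $x\exp(\RR X)$ avoids $\partial W$ and stays in $W$. Such points are dense in $W$. Hence $W\exp(tX)\subset W$ for all $t\in\RR$, and equality follows.
\end{proof}

Given an ordering of the faces, put $\fk_j=\fr_{F_1}\cap\dots\cap\fr_{F_j}$. A basis $X_1,\dots,X_d$ of $\fh$ is \emph{adapted} if $\fk_j=\spn\{X_k\mid k>d_j\}$ for all $j$. For $a\in H$ it defines analytic coordinates near $a$ by
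\[
\phi_a(y)=a\exp(y_1X_1)\cdots\exp(y_dX_d).
\]

\begin{Lemma}\label{Lem:Adapted}
In these coordinates, $\partial/\partial y_k$ is tangent to $hF_j$ for all $h\in H$ and all $k>d_j$.
\end{Lemma}

\begin{proof}
We have $\partial_k\phi_a(y)=\phi_a(y)\Ad(u^{-1})X_k$, where $u=\exp(y_{k+1}X_{k+1})\cdots\exp(y_dX_d)$. Since $\fk_j$ is a subalgebra, $\Ad(u^{-1})X_k\in\fk_j\subset\fr_{F_j}$. A left-invariant field which is tangent to $F_j$ is tangent to each of its left translates.
\end{proof}

\section{Counting lattice points modulo stabilizers}\label{Sec:Lattice}

For a relatively compact set $U\subset H$, let $n_F(r;U)$ be the least number of left translates of $C_F$ which cover $\Gamma(r)\cap U$. Thus $n_F(r)=n_F(r;WW^{-1})$.

\begin{Lemma}[Localization]\label{Lem:Local}
Let $U,U'\subset H$ be relatively compact, and let $U'$ have non-empty interior. There are $A,c>0$ such that $n_F(r;U)\leq A\,n_F(r+c;U')$ for all $r>0$.
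\end{Lemma}

\begin{proof}
By density, the left $\Gamma_H$-translates of the interior of $U'$ cover $H$. So $U\subset\delta_1U'\cup\dots\cup\delta_AU'$ for some $c$ and some $\delta_i\in\Gamma(c)$. Then $\Gamma(r)\cap U\subset\bigcup_i\delta_i\big(\Gamma(r+c)\cap U'\big)$.
\end{proof}

The next lemma is needed only for Corollary \ref{Cor:Uniform}.

\begin{Lemma}\label{Lem:Uniform}
Let $\Gamma$ be uniform.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Gamma_F$ is trivial, then $\mu_G(B_{r-c})\ll n_F(r)\ll\mu_G(B_{r+c})$ for some $c$.
\item Under the assumption of Corollary \ref{Cor:Uniform}(b), $n_F(r+c)\ll n_F(r)$ for every $c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The map $\gamma\mapsto\gamma_HL_F$ is injective, so $n_F(r)=|\Gamma\cap(B_r\times WW^{-1})|$. Kaiser's Growth Lemma \cite[Proposition 3.1]{Kaiser} gives the two stated bounds for $|\Gamma\cap(B_r\times U)|$, whenever $U$ is non-empty, open and relatively compact. The set $WW^{-1}$ lies between two such sets.

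(b) Choose $c_0$ and a compact $\Omega\subset H$ with $G\times H=(B_{c_0}\times\Omega^{-1})\Gamma$. By Lemma \ref{Lem:Local} there is $c_1$ with $n_F(r-c_1;\Omega)\ll n_F(r)$. Choose a compact $K$ with $B_{r+c}\subset KB_{r-c_0-c_1}$ for all large $r$.

Let $\gamma\in\Gamma\cap(B_{r+c}\times WW^{-1})$, and write $\gamma_G=kb$ with $k\in K$ and $b\in B_{r-c_0-c_1}$. Pick $\gamma'\in\Gamma$ with $(b,e)\in(B_{c_0}\times\Omega^{-1})\gamma'$. Then $\gamma'\in B_{r-c_1}\times\Omega$, and $\gamma\gamma'^{-1}$ lies in the finite set $\Gamma\cap(KB_{c_0}\times WW^{-1}\Omega^{-1})$. So a bounded number of left translates of $\Gamma(r-c_1)\cap\Omega$ cover $\cS_{r+c}$.
\end{proof}

\section{Homogeneous Lie groups}\label{Sec:Hom}

In this section $G$ and $H$ are as in Theorem \ref{Thm:Hom}. The dilations $D_r$ act on the weight space of weight $\nu>0$ in $\fg$ as multiplication by $r^\nu$. The set $\log B_1$ is a bounded neighbourhood of zero, and $\log B_r=D_r\log B_1$; see \cite[Section 3.1]{FR}.

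We use the following facts about a connected, simply connected nilpotent Lie group, see \cite[Chapter II]{Rag}. Its connected Lie subgroups are closed, and its compact subgroups are trivial. If $\Delta$ is a discrete subgroup, then $\fm=\spn(\log\Delta)$ is a subalgebra and $\Delta$ is a uniform lattice in $M=\exp\fm$. Lebesgue measure on $\fm$ gives a Haar measure $\mu_M$ on $M$. If $\Delta$ is a lattice, then $M$ is the whole group.

\begin{Lemma}\label{Lem:Subgroup}
Let $\Delta$ be a subgroup of $\Gamma$ and $\fm=\spn(\log\Delta)$. For every sufficiently large compact set $\Omega\subset H$,
\[
|\Delta\cap(B_r\times\Omega)|\asymp r^{w(\fm\cap\fg)}.
\]
\end{Lemma}

\begin{proof}
Extend $D_r$ to $\fg\oplus\fh$ by giving $\fh$ the weight zero. Choose a basis $(Y_i)$ of $\fm$ which contains a basis of each space $\fm\cap\fg_{>\nu}$, $\nu\geq0$. Let $\bar Y_i$ be the non-zero component of $Y_i$ of lowest weight, and let $\nu_i$ be this weight. Then the $\bar Y_i$ are linearly independent, and $\sum\nu_i=w(\fm\cap\fg)$. As $r\to\infty$, the linear maps
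\[
T_r(u)=D_{1/r}\Big(\sum_iu_ir^{\nu_i}Y_i\Big)
\]
converge to the injective map $u\mapsto\sum u_i\bar Y_i$. So for a compact identity neighbourhood $\Omega'\subset H$ and large $r$, the set $T_r^{-1}(\log(B_1\times\Omega'))$ lies between two fixed balls. This gives
\[
\mu_M\big(M\cap(B_r\times\Omega')\big)\asymp r^{w(\fm\cap\fg)}.
\]

Let $E\subset B_c\times\Omega_0$ be a measurable fundamental domain for $M/\Delta$, where $\Omega_0$ is a compact symmetric identity neighbourhood. Let $\Omega\supset\Omega_0^2$. The disjoint union of the sets $E\delta$ with $\delta\in\Delta\cap(B_r\times\Omega)$ contains $M\cap(B_{r-c}\times\Omega_0)$ and is contained in $M\cap(B_{r+c}\times\Omega_0\Omega)$. Comparing measures proves the lemma.
\end{proof}

\begin{Proposition}\label{Prop:Exponent}
For every face $F$ we have $n_F(r)\asymp r^{\alpha_F}$.
\end{Proposition}

\begin{proof}
Let $\Omega$ be a large compact symmetric set. Let $k(r)$ be the number of cosets $\gamma\Gamma_F\subset\Gamma$ which meet $B_r\times\Omega$. Each of them has at most $|\Gamma_F\cap(B_{2r}\times\Omega^2)|$ points in $B_r\times\Omega$, and at least $|\Gamma_F\cap(B_r\times\Omega)|$ points in $B_{2r}\times\Omega^2$. Lemma \ref{Lem:Subgroup}, applied to $\Gamma$ and to $\Gamma_F$, gives $k(r)\asymp r^{\alpha_F}$.

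Now $k(r)$ is also the number of left cosets of $L_F$ which meet $\Gamma(r)\cap\Omega$. Since $L_F$ is closed, finitely many translates of $C_F$ cover $L_F\cap\Omega^2$. Hence $n_F(r;\Omega)\asymp k(r)$. Lemma \ref{Lem:Local}, used in both directions, lets us replace $\Omega$ by $WW^{-1}$.
\end{proof}

\section{Growth of the complexity function}\label{Sec:Growth}

We now derive Theorem \ref{Thm:Main} from two combinatorial results, Theorems \ref{Thm:Cylinders} and \ref{Thm:Beck}, whose proofs follow in Section \ref{Sec:Combinatorics}.

There are only finitely many orderings of the faces. So we fix one, write $n_j=n_{F_j}$, $L_j=L_{F_j}$ and $C_j=C_{F_j}$, and consider only those $r$ with $n_1(r)\geq\dots\geq n_N(r)$. Put $m=d_N$. For $1\leq t\leq m$ let $j(t)$ be the least $j$ with $d_j\geq t$. Then
\[
P(r)=\prod_{t=1}^m n_{j(t)}(r),
\]
and each factor is at least $1$. We show that $p(r)\leq CP(r)$ and $p(r+c)\geq C^{-1}P(r)$, with $C$ and $c$ independent of $r$.

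\subsection{The upper bound}\label{Sub:Upper}

A subset of $Q=(-\rho,\rho)^d$ \emph{has level $k$} if it is of the form $A\times(-\rho,\rho)^{d-k}$. A set of level $k$ also has every higher level.

\begin{Theorem}[Triangular arrangements]\label{Thm:Cylinders}
For every definable family of relatively closed subsets of $Q$ there is a constant $C$ with the following property. Let $Z_1,\dots,Z_n$ be members of levels $k_1,\dots,k_n$, and put $\ell_t=|\{i\mid k_i\geq t\}|$. Then
\[
b_0\Big(Q\setminus\bigcup_{i=1}^nZ_i\Big)\leq C\Big(1+\sum_{t=1}^d\ell_1\cdots\ell_t\Big).
\]
\end{Theorem}

Choose an adapted basis, and $\rho>0$ so small that the $\phi_a$ are charts on a neighbourhood of $\overline Q$. Finitely many sets $\phi_a(Q)$ cover $W$. By Lemma \ref{Lem:Pattern} it suffices to count the patterns of the points of $W\cap\Gamma_H$ in one of them. Write $\phi=\phi_a$.

For each $j$ cover $\cS_r$ by $n_j(r)$ translates $hC_j$. By minimality each of them meets $\cS_r$, so all these $h$ lie in a fixed compact set. For each such pair $(j,h)$ let $A_{j,h}$ be the projection of
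\[
\{y\in Q\mid\phi(y)\in hC_jF_j\}
\]
to the first $d_j$ coordinates, and put $Z_{j,h}=Q\cap(\overline{A_{j,h}}\times\RR^{d-d_j})$. This is a set of level $d_j$. For the definition of $A_{j,h}$ we may enlarge $C_j$ to a compact subanalytic subset of $L_j$. By (T1), all the sets $Z_{j,h}$ then belong to a definable family which does not depend on $r$.

We claim that $Z_{j,h}$ is nowhere dense. Consider the map $(l,x)\mapsto hlx$ on $L_j\times F_j$. By the definition of $\fl_{F_j}$, the image of its differential at $(l,x)$ is the tangent space of $hlF_j$ at $hlx$. In our chart this hyperplane contains $\partial/\partial y_k$ for all $k>d_j$, by Lemma \ref{Lem:Adapted}. After projection to the first $d_j$ coordinates, the map therefore has rank $d_j-1$ wherever it is defined. So $A_{j,h}$ is a null set, and the claim follows from (T3).

By Lemma \ref{Lem:Regular}, the union $Z$ of the $Z_{j,h}$ contains $Q\cap\phi^{-1}(s\,\partial W)$ for all $s\in\cS_r$. Hence $\{s\in\cS_r\mid\phi(y)\in sW\}$ is constant on each component of $Q\setminus Z$. Every pattern which we have to count occurs on a non-empty open set, and thus on one of these components.

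In Theorem \ref{Thm:Cylinders} we have $\ell_t=\sum_{j\geq j(t)}n_j(r)\leq Nn_{j(t)}(r)$ for $t\leq m$, and $\ell_t=0$ for $t>m$. So $b_0(Q\setminus Z)$ is at most a constant times $P(r)$. This proves the upper bound.

\subsection{The lower bound}\label{Sub:Lower}

We may assume $m\geq1$. We will arrange translates of faces into a slightly distorted coordinate grid.

\begin{Definition}[Web]
A \emph{web} on $[-\rho,\rho]^m$ consists of compact cubes $U_1,\dots,U_m$ in a Euclidean space and functions $\psi_1,\dots,\psi_m$. The function $\psi_t(s,y)$ is analytic near $U_t\times[-\rho,\rho]^m$, does not depend on $y_t$, and satisfies on this set
\[
|\psi_t|\leq\frac\rho2,\qquad\sum_{k}\Big|\frac{\partial\psi_t}{\partial y_k}\Big|\leq\frac12 .
\]
The \emph{sheet} of $s\in U_t$ is $\Sigma_t(s)=\{y\in[-\rho,\rho]^m\mid y_t=\psi_t(s,y)\}$.

A non-empty finite set $S\subset U_t$ is \emph{$q$-separated} if its sheets are pairwise distinct, and $S$ splits into $q$ parts of equal size such that sheets from different parts are disjoint.
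\end{Definition}

\begin{Theorem}[Beck's theorem for webs]\label{Thm:Beck}
For every web there are an integer $q$ and a constant $\eta>0$ with the following property. Let $S_t\subset U_t$ be $q$-separated sets with $|S_1|\geq\dots\geq|S_m|$. Suppose that $\psi_t$ does not depend on $y_u$ whenever $|S_u|<|S_t|$. Then the functions
\[
y\mapsto y_t-\psi_t(s,y)\qquad(1\leq t\leq m,\ s\in S_t)
\]
take at least $\eta\,|S_1|\cdots|S_m|$ different sign vectors without zero entries on $(-\rho,\rho)^m$.
\end{Theorem}

\emph{Step 1: coordinates.} A regular point $x\in F$ with defining function $f$ gives a linear form $X\mapsto df_x(xX)$ on $\fh$. By Lemma \ref{Lem:Regular}, $\fr_F$ is the common kernel of these forms. Going through the faces in order, we can thus choose regular points $x_t\in F_{j(t)}$ for $1\leq t\leq m$, with defining functions $f_t$ and forms $\xi_t$, such that
\[
\fk_j=\bigcap_{t\leq d_j}\ker\xi_t\qquad\text{for all }j.
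\]
The $\xi_t$ are linearly independent. Extend them to a basis of $\fh^*$. The dual basis $X_1,\dots,X_d$ is adapted. Fix an interior point $a$ of $W$, and put $\phi=\phi_a$ and $g_t=ax_t^{-1}$.

\smallskip
\emph{Step 2: the web.} The function $(s,y)\mapsto f_t(s^{-1}\phi(y))$ vanishes at $(g_t,0)$, and its differential with respect to $y$ at this point is $dy_t$. The implicit function theorem gives an analytic function $\psi_t(s,y)$, independent of $y_t$, such that near $(g_t,0)$
\begin{equation}\label{Eq:Sides}
\begin{aligned}
\phi(y)\in sW&\iff y_t\leq\psi_t(s,y),\\
\phi(y)\in sF_{j(t)}&\iff y_t=\psi_t(s,y).
\end{aligned}
\end{equation}
Both $\psi_t$ and its first $y$-derivatives vanish at $(g_t,0)$. By Lemma \ref{Lem:Adapted},
\begin{equation}\label{Eq:Triangular}
\psi_t\text{ does not depend on }y_k\text{ for }k>d_{j(t)}.
\end{equation}
In particular it does not depend on $y_{m+1},\dots,y_d$. For $g_t(\tau)=a\exp(\tau X_t)x_t^{-1}$, the face $g_t(\tau)F_{j(t)}$ contains $a\exp(\tau X_t)$. So $\psi_t(g_t(\tau),0)=\tau$ for small $\tau$.

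Choose $\rho$ so small that $\phi([-\rho,\rho]^d)$ lies in the interior of $W$, and that for all $t$ and all $y\in[-\rho,\rho]^d$ the following hold:
\begin{enumerate}[label=(\roman*)]
\item \eqref{Eq:Sides} is valid for all $s$ in a fixed neighbourhood of $g_t$;
\item $\sum_k|\partial_{y_k}\psi_t(g_t,y)|\leq1/4$, and hence $|\psi_t(g_t,y)|\leq\rho/4$;
\item $\partial_\tau\psi_t(g_t(\tau),y)>0$ for all $\tau$ in a fixed neighbourhood of $0$.
\end{enumerate}
For sufficiently small compact coordinate cubes $U_t\subset H$ centred at $g_t$, the functions $\psi_t$ then form a web on $[-\rho,\rho]^m$.

Let $E_t$ be a compact neighbourhood of $x_t$ in $F_{j(t)}$ with $g_tE_t\subset\phi((-\rho,\rho)^d)$. Shrink $U_t$ so that $U_tE_t\subset\phi((-\rho,\rho)^d)$. If $s,s'\in U_t$ have the same sheet, then \eqref{Eq:Sides} gives $s^{-1}s'E_t\subset F_{j(t)}$. After shrinking $U_t$ once more, Lemma \ref{Lem:LocalStab} yields
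\begin{equation}\label{Eq:Distinct}
\Sigma_t(s)=\Sigma_t(s')\ \Longrightarrow\ s'\in sC_{j(t)}\qquad(s,s'\in U_t).
\end{equation}
The web is now fixed, and it does not depend on $r$. Let $q$ and $\eta$ be its constants from Theorem \ref{Thm:Beck}.

\smallskip
\emph{Step 3: the translates.} By (iii), the sheets $\Sigma_t(g_t(\tau))$ are pairwise disjoint for small $\tau$. Take $q$ such values of $\tau$. By compactness, the corresponding points have open neighbourhoods $U_{t,1},\dots,U_{t,q}\subset U_t$ such that sheets from different neighbourhoods are disjoint. Lemma \ref{Lem:Local} gives $A$ and $c$, independent of $r$, with
\[
n_{j(t)}(r+c;U_{t,i})\geq n_{j(t)}(r)/A\qquad\text{for all }t,i.
\]
By \eqref{Eq:Distinct}, the elements of $\Gamma(r+c)\cap U_{t,i}$ have at least this many different sheets. From each of these $q$ sets choose $\lceil n_{j(t)}(r)/A\rceil$ elements with different sheets. Together they form a $q$-separated set $S_t\subset\Gamma(r+c)$.

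We have $|S_1|\geq\dots\geq|S_m|$. If $|S_u|<|S_t|$, then $j(u)>j(t)$, so $u>d_{j(t)}$, and $\psi_t$ does not depend on $y_u$ by \eqref{Eq:Triangular}. Theorem \ref{Thm:Beck} thus gives at least $\eta A^{-m}P(r)$ sign vectors. Each occurs on a non-empty open subset of $(-\rho,\rho)^d$, whose image under $\phi$ contains a point of $W\cap\Gamma_H$. By \eqref{Eq:Sides} these points have different $(r+c)$-patterns. Hence $p(r+c)\geq\eta A^{-m}P(r)$, and Theorem \ref{Thm:Main} is proved. \qed

\subsection{Consequences and examples}

\begin{proof}[Proof of Theorem \ref{Thm:Hom} and Corollary \ref{Cor:Uniform}]
Summation by parts gives
\[
\log P(r)=\int_0^\infty\codim\Big(\bigcap_{F:\ \log n_F(r)>u}\fr_F\Big)\,du,
\]
where the empty intersection is $\fh$. So $P(r)$ does not depend on how ties are ordered, and it is increasing in each $n_F(r)$. It changes by a bounded factor when the $n_F(r)$ do.

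The corollary now follows from Theorem \ref{Thm:Main} and Lemmas \ref{Lem:Periods} and \ref{Lem:Uniform}. In the situation of Theorem \ref{Thm:Hom}, Proposition \ref{Prop:Exponent} gives $P(r)\asymp r^\alpha$, and hence $p(r)\asymp r^\alpha$. Here $K_W$ is trivial, so $d_N=\dim H$. The remaining assertions follow because $\alpha_F\leq\homdim(G)$, with equality exactly when $\fg_F=0$.
\end{proof}

\begin{Example}[Euclidean space]\label{Ex:Euclid}
Let $G=\RR^n$ and $H=\RR^d$, so that $\fl_F=\fr_F$. For a polytope, $\alpha_F$ is the number from Theorem \ref{Thm:KW}. Our formula is then the greedy algorithm for a basis of normals of maximal weight, and we recover that theorem.

If instead some face has a point of non-zero Gaussian curvature, then $\fl_F=\fr_F=0$ for this face. So $p(r)\asymp r^{nd}$ for every lattice which projects injectively to $H$. This applies, for instance, when $W$ is a ball.
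\end{Example}

\begin{Example}[The Heisenberg group]
Let $H$ be the Heisenberg group, in exponential coordinates $(x,y,z)$. The two invariant fields of $(a,b,c)\in\fh$ are $(a,b,c\pm\frac12(ay-bx))$. Every polytopal window has a facet $F$ which is a graph over an open subset of the $(x,y)$-plane. No non-zero invariant field is tangent to it, so $\fl_F=\fr_F=0$. If $\Gamma$ projects injectively to $H$, we get $p(r)\asymp r^{3\homdim(G)}$ for \emph{every} polytopal window, whatever the stabilizers of the other facets are.
\end{Example}

\begin{Example}[Arbitrary step]
Let $G=H$ be the group of upper unitriangular $n\times n$ matrices, with weight $j-i$ on the entry $(i,j)$. Let $\Gamma$ consist of the pairs $(\gamma^*,\gamma)$, where $\gamma$ has entries in $\ZZ[\sqrt2]$ and $*$ is Galois conjugation. Take $W=\{x\mid |x_{ij}|\leq\frac12\text{ for }i<j\}$. For the faces $x_{ij}=\pm\frac12$, matrix multiplication gives
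\[
\fl_F=\{X\mid X_{ik}=0\text{ for }i<k\leq j\},\qquad\fr_F=\{X\mid X_{kj}=0\text{ for }i\leq k<j\}.
\]
Since $\fl_F$ is spanned by matrix units, $\fg_F=\fl_F$ and $\alpha_F=1+2+\dots+(j-i)$. Within column $j$, the faces with $i=1$ have the largest $\alpha_F$, and they account for all $j-1$ entries. Therefore
\[
\alpha=\sum_{j=2}^n(j-1)\binom j2 .
\]
For $n=3,4,5$ this is $7,25,65$, whereas $\homdim(G)\dim(H)$ is $12,60,200$.
\end{Example}

\begin{Example}[Symmetric spaces]
Let $H$ be a connected non-compact simple Lie group with finite centre, and let $K$ be a maximal compact subgroup. Let $W$ be the preimage of a subanalytic set in $H/K$. The Lie algebra of $K$ is a maximal proper subalgebra, so it equals every $\fr_F$. Hence $P(r)=\max_Fn_F(r)^{\dim(H/K)}$.
\end{Example}

\section{Combinatorics}\label{Sec:Combinatorics}

\subsection{Triangular arrangements}

\begin{proof}[Proof of Theorem \ref{Thm:Cylinders}]
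Number the sets so that $k_1\leq\dots\leq k_n$. For a connected definable $C^1$-submanifold $M\subset Q$ and $0\leq i\leq n$ put
\[
b(M,i)=b_0\Big(M\setminus\bigcup_{j>i}Z_j\Big).
\]
Fix $j$, and let $Y$ be the boundary of $M\cap Z_j$ in $M$. It is closed and nowhere dense in $M$. Let $Y'\subset Y$ be the set of points near which $Y$ is a $C^1$-submanifold of dimension $\dim M-1$. Let $\mathcal D(M,j)$ be the set of components of $Y'$. We claim that
\begin{equation}\label{Eq:Recursion}
b(M,j-1)\leq b(M,j)+\sum_{M'\in\mathcal D(M,j)}b(M',j).
\end{equation}

Put $O=M\setminus\bigcup_{l>j}Z_l$. The set $Y\setminus Y'$ is closed in $M$ and has codimension at least two, by (T3). By (T4), removing it from $O$ does not change the number of components. In the remaining manifold, $O\cap Y'$ is a closed hypersurface with $\sum_{M'}b(M',j)$ components. Removing a closed connected hypersurface from a manifold raises the number of components by at most one. So the right side of \eqref{Eq:Recursion} bounds $b_0(O\setminus Y)$. Since $O\setminus Z_j$ is open and closed in $O\setminus Y$, the claim follows.

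We have $b(M,n)=1$. Iterating \eqref{Eq:Recursion}, we see that $b(Q,0)$ is at most the number of chains
\[
j_1<\dots<j_t,\qquad M_0=Q,\qquad M_u\in\mathcal D(M_{u-1},j_u)\quad(1\leq u\leq t),
\]
where $0\leq t\leq d$. By (T1) and (T2), the number of chains with given indices $j_1,\dots,j_t$ is bounded in terms of the family.

If $M$ and $Z_j$ have level $k$, then so do $Y$, $Y'$ and the components of $Y'$. As the $k_j$ are increasing, induction shows that $M_u$ has level $k_{j_u}$. But $M_u$ is non-empty and has codimension $u$ in $Q$, so $k_{j_u}\geq u$. This leaves at most $\ell_u$ choices for $j_u$.
\end{proof}

\subsection{Arcs in the plane}

\begin{Theorem}[Pach and Sharir \cite{PS}]
Let $k\geq2$. Consider $n$ simple curves in the plane. Suppose that any two of them share at most $\kappa$ points, and that at most $\kappa$ of them pass through any $k$ distinct points. Then the number of incidences between these curves and any $\ell$ points is at most
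\[
C(k,\kappa)\big(\ell^{k/(2k-1)}n^{(2k-2)/(2k-1)}+\ell+n\big).
\]
\end{Theorem}

We combine this with the dyadic summation from Beck's proof \cite{Beck}.

\begin{Lemma}\label{Lem:Planar}
For every $\kappa\geq1$ there are $K_0$ and $C$ with the following property. Consider at most $n$ simple arcs in the plane, any two of which share at most $\kappa$ points. Let $a(x)$ be the number of arcs through $x$. Then for all $K\geq K_0$,
\[
\sum_{x:\ a(x)\geq K}a(x)^2\leq C\big(n^2K^{-1/\kappa}+n\max_xa(x)\big).
\]
\end{Lemma}

\begin{proof}
For $\tau\geq2$ let $\ell(\tau)$ be the number of points with $a(x)\geq\tau$. These points have at least $\tau\ell(\tau)$ incidences. Apply the theorem with $k=\kappa+1$. For $\tau\geq K_0:=\max\{2,2C(\kappa+1,\kappa)\}$ the term which is linear in $\ell(\tau)$ can be absorbed, and we get
\[
\ell(\tau)\leq C'\big(n^2\tau^{-2-1/\kappa}+n\tau^{-1}\big).
\]
Now sum $(2\tau)^2\ell(\tau)$ over the values $\tau=K,2K,4K,\dots$ which do not exceed $\max_xa(x)$.
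\end{proof}

\subsection{Webs}

Fix a web. For $I\subset\{1,\dots,m\}$ and $s\in\prod_{t\in I}U_t$ put $\Sigma_I(s)=\bigcap_{t\in I}\Sigma_t(s_t)$. For $I=\emptyset$ this is the whole cube.

\begin{Lemma}\label{Lem:Flat}
The set $\Sigma_I(s)$ is the graph of an analytic map over the closed cube in the coordinates outside $I$.
\end{Lemma}

\begin{proof}
Fix the coordinates outside $I$. The map $(y_t)_{t\in I}\mapsto(\psi_t(s_t,y))_{t\in I}$ is a $\frac12$-contraction of $[-\rho,\rho]^I$ in the maximum norm. So it has a unique fixed point. By the implicit function theorem, this point depends analytically on the other coordinates.
\end{proof}

Given finite sets $S_t\subset U_t$ for $t\in I$, and a tuple $s\in\prod_{t\in I}S_t$, we put
\[
\mult_{t,I}(s)=\big|\{\sigma\in S_t\mid\Sigma_I(s)\subset\Sigma_t(\sigma)\}\big|\qquad(t\in I).
\]
The central point is that this multiplicity is bounded for most tuples.

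\begin{Proposition}\label{Prop:Mult}
For every $\delta>0$ and $1\leq k\leq m$ there are $K$ and $q_0$ with the following property. Let $|I|=k$ and $q\geq q_0$. Let $S_t\subset U_t$, $t\in I$, be $q$-separated sets of the same size $n$. If $s$ is chosen uniformly from $\prod_{t\in I}S_t$, then
\[
\Pr\big(\mult_{t,I}(s)>K\big)\leq\delta\qquad\text{for each }t\in I.
\]
\end{Proposition}

\begin{proof}
We use induction on $k$. For $k=1$ the multiplicity is $1$, because the sheets are distinct graphs over the same cube. Let $k\geq2$, and let $K_1,q_1$ be the constants for $\delta/4$ and $k-1$. We will take $q_0\geq q_1$. Fix $t\in I$, choose $u\in I\setminus\{t\}$, and put $J=I\setminus\{t,u\}$.

\smallskip
\emph{Reduction to the plane.} Fix the entries $s_J$. By Lemma \ref{Lem:Flat}, $\Sigma_J(s_J)$ has coordinates $(y_t,y_u,z)$, where $z$ collects the coordinates outside $I$. By the same lemma, the sheet of $\sigma\in S_t$ meets $\Sigma_J(s_J)$ in an analytic graph $y_t=g_\sigma(y_u,z)$. Likewise the sheet of $\sigma\in S_u$ meets it in an analytic graph $y_u=h_\sigma(y_t,z)$.

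Fix a value of $z$ at which different functions $g_\sigma$ remain different as functions of $y_u$, and different functions $h_\sigma$ remain different as functions of $y_t$. By analyticity almost every $z$ will do; if $k=m$, there is nothing to choose. Each element of $S_t$ and of $S_u$ now defines an arc in the $(y_t,y_u)$-plane. These arcs have the following properties.
\begin{enumerate}[label=(\alph*)]
\item The arcs of $s_t\in S_t$ and $s_u\in S_u$ share exactly one point $x(s_t,s_u)$. This is Lemma \ref{Lem:Flat} for $I$.
\item Two different arcs share at most $\kappa$ points, where $\kappa\geq1$ depends only on the web. Indeed, the intersections are finite by analyticity, and they belong to a definable family, so (T2) applies.
\item The number $a(x)$ of different arcs through a point $x$ is at most $2n/q$, since $S_t$ and $S_u$ are $q$-separated.
\item The number of elements of $S_t$ with the same arc as $s_t$ is $\mult_{t,J\cup\{t\}}(s_J,s_t)$, by the choice of $z$. The same holds for $u$ in place of $t$.
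\end{enumerate}
Let $\beta(x)$ be the number of elements of $S_t$ whose arc contains $x$. The point $x(s_t,s_u)$ represents a point of $\Sigma_I(s)$, so
\begin{equation}\label{Eq:Beta}
\mult_{t,I}(s)\leq\beta(x(s_t,s_u)).
\end{equation}

\emph{Discarding repeated arcs.} Call an element of $S_t$ or $S_u$ \emph{light} if its arc comes from at most $K_1$ elements of that set. By (d) and the induction hypothesis, $s_t$ and $s_u$ are both light with probability at least $1-\delta/2$. Here the probability is taken over all of $s$, including $s_J$.

\smallskip
\emph{Discarding rich points.} Fix $s_J$ again. A point $x$ is the crossing point of at most $K_1^2a(x)^2$ pairs of light elements. Let $K_2\geq K_0$. By Lemma \ref{Lem:Planar} with (b) and (c), the number of light pairs with $a(x(s_t,s_u))\geq K_2$ is at most
\[
4CK_1^2\big(K_2^{-1/\kappa}+q^{-1}\big)n^2 .
\]
Choose $K_2$ and $q_0$ so large that this is at most $\delta n^2/4$. Call the remaining light pairs \emph{good}.

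\smallskip
\emph{Counting with multiplicity.} Fix a light $s_t$. We count the pairs $(\sigma,s_u)$ for which $(s_t,s_u)$ is good and the arc of $\sigma\in S_t$ contains $x(s_t,s_u)$. At most $K_1$ elements $\sigma$ have the same arc as $s_t$, and each is counted at most $n$ times. The arc of any other $\sigma$ meets that of $s_t$ in at most $\kappa$ points. Each of these points equals $x(s_t,s_u)$ for at most $K_1K_2$ good pairs $(s_t,s_u)$. Summing over $s_t$, we obtain
\[
\sum_{(s_t,s_u)\text{ good}}\beta(x(s_t,s_u))\leq(K_1+\kappa K_1K_2)\,n^2 .
\]
Put $K=4(K_1+\kappa K_1K_2)/\delta$. Then at most $\delta n^2/4$ good pairs have $\beta(x(s_t,s_u))>K$.

The last two estimates hold for every $s_J$. By \eqref{Eq:Beta}, the probability that $\mult_{t,I}(s)>K$ is at most $\delta/2+\delta/4+\delta/4=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Beck}]
Choose $K$ and $q$ so that Proposition \ref{Prop:Mult} applies with $\delta=1/(2m)$ for all $k\leq m$. By Lemma \ref{Lem:Flat}, the sheets of a tuple $s\in S_1\times\dots\times S_m$ meet in a single point $v(s)$. We call these points \emph{vertices}. They lie in $[-\rho/2,\rho/2]^m$.

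We first count the vertices. Fix $t$ and put $I=\{u\mid |S_u|\geq|S_t|\}$. By assumption, the functions $\psi_u$ with $u\in I$ do not depend on the coordinates outside $I$. So $\Sigma_I(s)$ is the product of a point with the cube in those coordinates, and a sheet $\Sigma_t(\sigma)$ contains $v(s)$ exactly when it contains $\Sigma_I(s)$. The number of sheets from $S_t$ through $v(s)$ is therefore $\mult_{t,I}(s)$.

For $u\in I$ form $S_u'\subset S_u$ by choosing, independently and uniformly, a subset of size $|S_t|/q$ from each of the $q$ parts of $S_u$. The sets $S'_u$ are $q$-separated and of equal size. Since $S_t'=S_t$, the multiplicity $\mult_{t,I}$ is unchanged. A uniform element of the random set $\prod_{u\in I}S_u'$ is uniformly distributed on $\prod_{u\in I}S_u$. Averaging Proposition \ref{Prop:Mult} over the $S_u'$ thus gives
\[
\Pr\big(\mult_{t,I}(s)>K\big)\leq\frac1{2m}.
\]
This holds for every $t$. So for at least half of all tuples, $v(s)$ lies on at most $K$ sheets from each $S_t$. Such a vertex comes from at most $K^m$ tuples. Hence there are at least $|S_1|\cdots|S_m|/(2K^m)$ vertices.

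It remains to pass from vertices to sign vectors. For a vertex $v$ put $v^+=v+\varepsilon(1,\dots,1)$. We take $\varepsilon>0$ so small that $v^+\in(-\rho,\rho)^m$ and every non-zero sign at $v$ persists at $v^+$. Each $\psi_t(s,\cdot)$ is $\frac12$-Lipschitz in the maximum norm, so every zero sign at $v$ becomes positive at $v^+$.

Let $v\neq v'$ be vertices. After exchanging them if necessary, there is a $t$ with $v_t-v'_t=\|v-v'\|_\infty$. Choose $\sigma\in S_t$ with $v\in\Sigma_t(\sigma)$. Then
\[
v'_t-\psi_t(\sigma,v')\leq v'_t-v_t+\tfrac12\|v-v'\|_\infty<0 .
\]
So the sign belonging to $\sigma$ is positive at $v^+$ and negative at $v'^+$. Different vertices therefore give different sign vectors, and we may take $\eta=1/(2K^m)$.
\end{proof}

\appendix

\section{Internal groups which are not Lie groups}\label{App:lcsc}

Let $H$ be any lcsc group. By the Gleason--Yamabe theorem \cite{Tao}, $H$ has an open subgroup $H'$ with arbitrarily small compact normal subgroups $K$ such that $\bar H=H'/K$ is a Lie group. Fix such a pair. Suppose that the window has the form
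\[
W=\delta_1W_1\cup\dots\cup\delta_bW_b,
\]
where the $\delta_i\in\Gamma_H$ lie in different left cosets of $H'$, and $W_i\subset H'$ is the preimage of a non-empty subanalytic set $\bar W_i\subset\bar H$.

Let $\bar\Gamma(r)$ be the image of $\Gamma(r)\cap H'$ in $\bar H$, and put $\bar W=\bigcup_i\bar W_i$. Define $P(r)$ as in Section \ref{Sub:Results}, using the faces of all the $\bar W_i$ and the slab $\bar\Gamma(r)\cap\bar W\bar W^{-1}$.

\begin{Theorem}
There is a constant $c$ with $P(r-c)\ll p(r)\ll P(r+c)$.
\end{Theorem}

\begin{proof}
The sets $\bar\Gamma(r)$ satisfy \eqref{Eq:Filtration}. Each $\bar W_i$ is compact and is the closure of its interior, and its boundary avoids $\bar\Gamma=\bigcup_r\bar\Gamma(r)$. Let $\bar p(r)$ be the number of joint patterns
\[
\{(s,i)\mid s\in\bar\Gamma(r),\ x\in s\bar W_i\},\qquad x\in\bar W\cap\bar\Gamma .
\]
Sections \ref{Sub:Upper} and \ref{Sub:Lower} use the lattice only through \eqref{Eq:Filtration} and $\Gamma$-regularity. They use two properties of patterns. A pattern is constant on connected sets which avoid the translated closed faces. Near a regular point of a translated face, it records on which side a point lies. Joint patterns have both properties, so the same proof gives $P(r-c_1)\ll\bar p(r)\ll P(r)$ for some $c_1$.

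Choose $c_0$ with all $\delta_i\in\Gamma(c_0)$, and let $x\in W_k\cap\Gamma_H$. For $s\in\Gamma_H$, we have $\delta_kx\in sW$ if and only if, for some $i$, the element $s'=\delta_k^{-1}s\delta_i$ lies in $H'$ and $x\in s'W_i$. Conversely, for $s'\in\Gamma_H\cap H'$, we have $x\in s'W_i$ if and only if $\delta_kx\in\delta_ks'\delta_i^{-1}W$. There are $b$ choices for $k$. By Lemma \ref{Lem:Pattern}, whose proof is valid for any $H$, we get $p(r)\leq b\,\bar p(r+2c_0)$ and $\bar p(r)\leq b\,p(r+2c_0)$.
\end{proof}

\section{A smooth window of superpolynomial complexity}\label{App:Smooth}

For codings of translations on compact abelian groups, Steineder and Winkler \cite{SW} showed that a boundary of measure zero forces nothing better than subexponential complexity. The following example shows that even a smooth boundary does not give a polynomial bound.

\begin{Proposition}
Let $G=H=\RR^2$ and $\Gamma=\{(x^*,x)\mid x\in\ZZ[\sqrt2]^2\}$. There is a window with $C^\infty$ boundary such that $p(r_k)\geq2^{\sqrt{r_k}}$ for a sequence $r_k\to\infty$.
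\end{Proposition}

\begin{proof}
For $k\geq1$ choose $r_k\geq k$ so large that
\[
T_k=\{u\in\ZZ[\sqrt2]\mid 0<u<2^{-k-1},\ |u^*|<r_k\}
\]
has at least $\sqrt{r_k}$ elements. This is possible because, for fixed $k$, its size grows linearly in $r_k$. For each subset $T\subset T_k$ choose $x_T\in(2^{-k},3\cdot2^{-k-1})$, such that these numbers are pairwise incongruent modulo $\ZZ[\sqrt2]$. The points $x_T+u$ with $u\in T_k\cup\{0\}$ are then distinct, and they lie in $I_k=(2^{-k},2^{-k+1})$.

Choose a smooth $g_k\colon\RR\to[0,1]$ with support in $I_k$, which takes the value $1$ at $x_T+u$ for $u\in T\cup\{0\}$ and the value $0$ there for $u\in T_k\setminus T$. If $\varepsilon_k\in(0,1)$ decreases fast enough, then $g=\sum_k\varepsilon_kg_k$ is smooth. Let $W_0$ be a compact domain with smooth boundary which agrees with $\{y\leq g(x)\}$ in $(-1,2)\times(-1,1)$.

The point $(x_T+u,\varepsilon_k/2)$ is interior to $W_0$ for $u\in T\cup\{0\}$, and exterior for $u\in T_k\setminus T$. So the $2^{|T_k|}$ points $(x_T,\varepsilon_k/2)$ have neighbourhoods in $W_0$ such that points from different neighbourhoods have different $r_k$-patterns. This property is preserved when the window is translated. Since $\partial W_0$ is a null set, some translate $W$ of $W_0$ is $\Gamma$-regular. Lemma \ref{Lem:Pattern}, which does not use subanalyticity, gives $p(r_k)\geq2^{|T_k|}$.
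\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} B. Adamczewski and J. Konieczny, \emph{Bracket words: a generalisation of Sturmian words arising from generalised polynomials}, arXiv:2203.10814.

\bibitem{Basu} S. Basu, \emph{Combinatorial complexity in o-minimal geometry}, Proc. London Math. Soc. 100 (2010), 405--428.

\bibitem{Beck} J. Beck, \emph{On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H{o}s in combinatorial geometry}, Combinatorica 3 (1983), 281--297.

\bibitem{BHP} M. Bj\"orklund, T. Hartnick and F. Pogorzelski, \emph{Aperiodic order and spherical diffraction, I: auto-correlation of regular model sets}, Proc. London Math. Soc. 116 (2018), 957--996.

\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem{FR} V. Fischer and M. Ruzhansky, \emph{Quantization on Nilpotent Lie Groups}, Progress in Mathematics 314, Birkh\"auser, 2016.

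\bibitem{Julien} A. Julien, \emph{Complexity and cohomology for cut-and-projection tilings}, Ergodic Theory Dynam. Systems 30 (2010), 489--523.

\bibitem{Kaiser} P. Kaiser, \emph{Complexity of cut-and-project sets of polytopal type in special homogeneous Lie groups}, arXiv:2205.11897, whose numbering we follow. Published as \emph{Complexity of non-abelian cut-and-project sets of polytopal type I: special homogeneous Lie groups}, Ergodic Theory Dynam. Systems, online 2024.

\bibitem{KaiserThesis} P. Kaiser, \emph{Complexity of Model Sets in Two-Step Nilpotent Lie Groups and Hyperbolic Space}, dissertation, Karlsruhe Institute of Technology, 2022.

\bibitem{KW} H. Koivusalo and J. J. Walton, \emph{Cut and project sets with polytopal window I: complexity}, Ergodic Theory Dynam. Systems 41 (2021), 1431--1463.

\bibitem{PS} J. Pach and M. Sharir, \emph{On the number of incidences between points and curves}, Combin. Probab. Comput. 7 (1998), 121--127.

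\bibitem{Rag} M. S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem{SW} C. Steineder and R. Winkler, \emph{Complexity of Hartman sequences}, J. Th\'eor. Nombres Bordeaux 17 (2005), 347--357.

\bibitem{Tao} T. Tao, \emph{Hilbert's Fifth Problem and Related Topics}, Graduate Studies in Mathematics 153, American Mathematical Society, 2014.

\bibitem{Walton} J. J. Walton, \emph{A characterisation of linear repetitivity for cut and project sets with general polytopal windows}, arXiv:2301.06997.

\end{thebibliography}

\end{document}
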